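\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title{\bf Optimal scaling and melonic large $N$ limit\\ of generic tensor interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We construct an explicit large $N$ scaling for all $\mathrm{O}(N)^r$ invariant tensor interactions at once. It enhances the scaling of Ferrari, Rivasseau and Valette and cannot be enhanced further, because every interaction contributes at leading order. We then give a finite criterion for melonic dominance. The criterion holds for every one-factorization of a complete graph, which proves a conjecture of Gubser, Jepsen, Ji and Trundy. Finally, in each rank $r\geq 3$ we determine the optimal scaling of almost every single interaction of large order. The probability that such an interaction is melonic tends to $e^{-19/4}$ in rank $3$, to $e^{-3}$ in rank $4$, and to $1$ in every higher rank.
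\end{abstract}

\tableofcontents

\section{Introduction}

The $1/N$ expansion of tensor models was first established for colored models, where it is dominated by melon diagrams \cite{Gurau,BGRR}. It was then extended to a single tensor with arbitrary invariant interactions \cite{BGR}. Unlike for matrices, it is not obvious which power of $N$ should accompany a given interaction. If the coupling is too large there is no expansion, and if it is too small the interaction disappears in the limit. The scaling of \cite{BGR} suppresses the tetrahedral interaction of rank $3$, for instance. Carrozza and Tanasa found the enhancement that retains it \cite{CT}. The resulting bilocal melons are those of the SYK model, obtained without disorder \cite{Witten,KT}.

Optimal scalings have since been found for several structured families of interactions \cite{Bonzom16,Bonzom19}. Ferrari, Rivasseau and Valette \cite{FRV} defined an enhanced scaling for arbitrary $\mathrm{O}(N)^r$ invariants. They proved it optimal for the \emph{maximally single-trace} (MST) ones, in which any two colors form a single cycle, and pointed out that optimal scalings are known for only a very small set of interactions.

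Proofs of bilocal melonic dominance are scarcer. The standard complete graph interaction was treated in prime rank in \cite{FRV}, and an argument for complete MST interactions was given in \cite{KPP}. Sextic models were analyzed in \cite{PS,BKMT}, and irreducible tensors of rank $3$ and $5$ in \cite{BCGK,CH}. Gubser, Jepsen, Ji and Trundy \cite{GJJT} observed that each one-factorization of the complete graph $K_{r+1}$ defines a different theory. There are $396$ of them in rank $9$ and more than $5\times 10^8$ in rank $11$, and almost none of these is MST. They expected all of them to be melonic, and left this without proof \cite[footnote 1]{GJJT}.

In this paper we answer three questions.
\begin{itemize}
\item Is there a scaling of all interactions under which none is suppressed? There is, and we give it explicitly.
\item Is every complete graph interaction melonic? It is.
\item What is the large $N$ limit of a typical interaction? From rank $5$ on it is melonic. In ranks $3$ and $4$ the answer depends only on the girth of the interaction graph.
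\end{itemize}
As in the works above, all statements concern the perturbation series.

\subsection{Outline of the results}

The three answers are Theorems~\ref{thm:scaling}, \ref{thm:complete} and \ref{thm:random}. Their proofs do not go through the usual case analysis of short faces.

\paragraph{Bounding the degree.} We order the interactions within each block of a Feynman graph, and count faces through their turning points. This bounds the degree by a sum of local terms. Each term measures how many \emph{flips} it takes to break one interaction into pieces. The orderings are the $st$-numberings of \cite{LEC}. Acyclic orientations were used for a related purpose by Mingo and Speicher \cite{MS}. The flip distance is a colored version of the one with which Carrozza and Harribey compare boundary graphs \cite{CH}.

\paragraph{Leading order.} Once the degree is known to be non-negative, a connected subgraph can be bounded by gluing it to its mirror image. This is the combinatorial form of the Cauchy--Schwarz argument of \cite{BCGK,CH}. It reduces melonic dominance to a statement about graphs with three interactions.

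\paragraph{Random interactions.} A random interaction is an expander. Combining this with a first moment estimate, similar in spirit to that of \cite{GJS}, we show that only pieces of bounded total size can be detached cheaply. These are controlled by the short cycles.

\paragraph{Plan of the paper.} Section~\ref{sec:models} defines the models and states the theorems. Section~\ref{sec:tools} collects elementary facts on flips and Feynman graphs. Section~\ref{sec:degree} bounds the degree, Section~\ref{sec:melonic} identifies the leading graphs, and Section~\ref{sec:random} treats random interactions. The first moment estimate is proved in Appendix~\ref{app:count}.

\section{Models and main results}\label{sec:models}

Fix $r\geq 3$. A \emph{bubble} $B=(\alpha_1,\dots,\alpha_r)$ is a tuple of perfect matchings of a non-empty set $V(B)$ of $q=q(B)$ \emph{vertices}. We view it as a multigraph in which the edges of $\alpha_i$ have color $i$. It need not be connected, and $k(B)$ denotes its number of components. For $S\subset V(B)$, we write $\partial(S)$ for the number of edges with exactly one end in $S$. The bubble with $q=2$ is called \emph{trivial}. Isomorphisms preserve colors.

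The invariant $I_B(T)$ of a real tensor $T_{a_1\dots a_r}$, $1\le a_i\le N$, has one factor $T$ per vertex, with the $i$-th indices contracted along $\alpha_i$. A \emph{scaling} of a family $\cB$ of pairwise non-isomorphic bubbles is a function $\rho:\cB\to\mathbb{R}$. For finite $\cB$, the free energy is the formal series
\begin{equation}\label{eq:model}
\cF(\lambda)=N^{-r}\,\ln \mathbb{E}\exp\Big(\sum_{B\in\cB}\frac{\lambda_B}{|\Aut B|}\,N^{-\rho(B)}I_B(T)\Big),
\end{equation}
where the entries of $T$ are independent standard Gaussians.

By Wick's theorem, $\cF$ is a sum over \emph{Feynman graphs} $G$. Such a graph consists of finitely many bubbles $B_v$, called its \emph{nodes}, and a perfect matching of all their vertices by \emph{lines}. The multigraph of nodes and lines is the \emph{skeleton} of $G$. It is always required to be connected, and the words loop, cut and block refer to it. A \emph{face} is a cycle in which lines alternate with edges of one color. If $G$ has $F(G)$ faces, its contribution to \eqref{eq:model} is proportional to $N^{-\omega_\rho(G)}$, with \emph{degree}
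\begin{equation}\label{eq:degree}
\omega_\rho(G)=r+\sum_v\rho(B_v)-F(G).
\end{equation}
The scaling is \emph{admissible} if $\omega_\rho\geq0$ for all graphs built from $\cB$. By Lemma~\ref{lem:sum} below, the degree is otherwise unbounded from below, and there is no $1/N$ expansion.

The \emph{elementary melon} of $B$ consists of two copies of $B$, each vertex being joined by a line to its copy. It has $rq/2$ faces. Every admissible scaling therefore satisfies $\rho\geq s$, where
\begin{equation}
s(B)=\frac{r\,(q(B)-2)}{4}.
\end{equation}
A \emph{connected sum} of two Feynman graphs replaces a line $ab$ of the first and a line $a'b'$ of the second by $aa'$ and $bb'$. A \emph{melonic graph} is an iterated connected sum of elementary melons. These are the mirror melons of \cite{FRV}.

\begin{definition}
A family of bubbles, or a single bubble, \emph{has a melonic limit} if $s$ is admissible for it and its graphs with $\omega_s=0$ are exactly its melonic graphs.
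\end{definition}

A \emph{flip} replaces two edges $ab$, $cd$ of the same color by $ac$, $bd$. For bubbles $B$, $B'$ on the same vertex set, let $d(B,B')$ be the least number of flips that turns $B$ into $B'$. We set
\begin{equation}\label{eq:excess}
\gamma(B,B')=\frac r2\big(k(B')-1\big)-d(B,B'),\qquad x(B)=\max_{B'}\gamma(B,B'),
\end{equation}
and call $x(B)$ the \emph{excess} of $B$. The choice $B'=B$ shows that $x(B)\geq0$.

\subsection{Main theorems}

\begin{theorem}\label{thm:scaling}
The scaling $\rho_*=s+x$ is admissible for the family of all bubbles. For every finite family, it gives an expansion
\[
\cF(\lambda)=\sum_{\omega\in\frac12\mathbb{N}}N^{-\omega}\cF^{(\omega)}(\lambda).
\]
Every bubble $B$ occurs in a graph of degree zero whose other nodes are connected bubbles with at most $q(B)$ vertices. Consequently, no admissible scaling $\rho\neq\rho_*$ of the family of all bubbles satisfies $\rho\leq\rho_*$. The same is true for the family of all connected bubbles, and after imposing an upper bound on $q$.
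\end{theorem}
\begin{proof}
Admissibility follows from Proposition~\ref{prop:main}, and the rest from Proposition~\ref{prop:optimal}.
\end{proof}

For the tetrahedron, pillow and double-trace interactions of rank $3$, one finds $\rho_*=3/2$, $2$ and $3$, in agreement with \cite{CT}. Remark~\ref{rem:FRV} compares $\rho_*$ with the scaling of \cite{FRV}.

\begin{theorem}\label{thm:complete}
Every family of bubbles without multiple edges and with $4\leq q<2r$ has a melonic limit. In particular, every one-factorization of $K_{r+1}$ has a melonic limit, with coupling scaled as $N^{-r(r-1)/4}$. The large $N$ two-point function $X=\lim N^{-r}\langle T\cdot T\rangle$ is the power series solution of
\begin{equation}\label{eq:SD}
X=1+\sum_{B\in\cB}\frac{q(B)\,\lambda_B^2}{|\Aut B|}\,X^{q(B)}.
\end{equation}
\end{theorem}
\begin{proof}
Combine Propositions~\ref{prop:melonic} and \ref{prop:dense}.
\end{proof}

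In the last statement, a double edge counts as a cycle of length two.

\begin{theorem}\label{thm:random}
Let $B$ consist of $r$ independent uniform perfect matchings of $q$ vertices, and let $D$ be its number of double edges. With probability tending to one as $q\to\infty$, the following hold for the model whose only interaction is $B$.
\begin{enumerate}
\item The least admissible exponent is $\rho_*(B)$. It equals $s(B)$ if $r\geq4$, and $s(B)+D/2$ if $r=3$.
\item $B$ has a melonic limit if and only if its girth is at least $g_r$, where $g_3=5$, $g_4=3$, and $g_r=2$ (no condition) for $r\geq5$.
\end{enumerate}
The probability that $B$ has a melonic limit tends to $e^{-19/4}$ for $r=3$, to $e^{-3}$ for $r=4$, and to $1$ for $r\geq5$.
\end{theorem}
\begin{proof}
See Section~\ref{sec:random}.
\end{proof}

\section{Flips and elementary Feynman graphs}\label{sec:tools}

\subsection{Flip distance}

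For perfect matchings $\alpha,\alpha'$ of $q$ points, let $c(\alpha,\alpha')$ be the number of cycles of $\alpha\cup\alpha'$, a common edge being a cycle. A flip of $\alpha$ changes $c$ by at most one. If $\alpha\ne\alpha'$, a flip that creates an edge of $\alpha'$ increases $c$. The flip distance between the two matchings is therefore $d(\alpha,\alpha')=q/2-c(\alpha,\alpha')$, and
\begin{equation}\label{eq:dist}
d(B,B')=\sum_{i=1}^r d(\alpha_i,\alpha_i')=\frac{rq}{2}-\sum_{i=1}^r c(\alpha_i,\alpha'_i).
\end{equation}

\begin{lemma}\label{lem:flips}
Let $B'$ be a bubble on $V(B)$ with components $P_0,\dots,P_k$, and compute $\partial$ in $B$.
\begin{enumerate}
\item[(a)] $d(B,B')\geq\frac14\sum_j\partial(P_j)$.
\item[(b)] Let $\mathcal Q_i$ be the finest partition of $V(B)$ into $\alpha_i$-invariant unions of the $P_j$. Then $d(\alpha_i,\alpha_i')\geq k+1-|\mathcal Q_i|$.
\item[(c)] If $|S|$ is even, $\partial(S)/2$ flips suffice to remove all edges between $S$ and its complement.
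\end{enumerate}
\end{lemma}
\begin{proof}
(a) The $\frac12\sum_j\partial(P_j)$ edges between different $P_j$ must be removed, and a flip removes two edges.

(b) The analogous partition for $\alpha'_i$ has $k+1$ classes. A flip can merge only the two classes containing its edges, so it lowers the number of classes by at most one.

(c) In each color an even number of edges leave $S$. Flip them in pairs.
\end{proof}

\begin{remark}\label{rem:FRV}
Let $B$ be connected and put $t_{ij}=c(\alpha_i,\alpha_j)$. In our normalization, the scaling of \cite{FRV} is
\[
\rho_{\rm FRV}(B)=s(B)+\frac1{r-1}\sum_{i<j}(t_{ij}-1).
\]
For any $B'$ we have $d(\alpha_i,\alpha_i')+d(\alpha_j,\alpha_j')\geq c(\alpha_i',\alpha_j')-t_{ij}\geq k(B')-t_{ij}$. Summing over $i<j$ gives $\rho_*\leq\rho_{\rm FRV}$. The inequality is strict for every bubble of excess zero that is not MST. This includes all the non-MST bubbles of Theorem~\ref{thm:complete}.
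\end{remark}

\subsection{Connected sums and doubles}

Every node has even valence. A skeleton therefore has no bridge, and each of its edge cuts has an even number of lines.

\begin{lemma}\label{lem:sum}
The degree is additive under connected sums. A Feynman graph with an edge cut of two lines is a connected sum of two smaller Feynman graphs.
\end{lemma}
\begin{proof}
A connected sum merges two faces of each color, so $F=F_1+F_2-r$. Its skeleton is connected because neither of the two chosen lines is a bridge. Conversely, the two sides of a two-line cut are connected, and each can be closed by one line.
\end{proof}

Let $A$ be a proper subset of the nodes of $G$ that spans a connected subgraph of the skeleton, and suppose that $\ell$ lines leave $A$. The parts of faces that run through $A$ define $r$ matchings of the $\ell$ endpoints of these lines in $A$. They form the \emph{boundary bubble} $B_A$. Let $G/A$ be obtained from $G$ by replacing $A$ with the single node $B_A$. Let $\widehat A$ be the \emph{double} of $A$: two copies of $A$ with its internal lines, each of the $\ell$ endpoints being joined to its copy.

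\begin{lemma}\label{lem:double}
$\omega_s(G)=\omega_s(G/A)+\frac12\,\omega_s(\widehat A)$.
\end{lemma}
\begin{proof}
If $f$ faces lie entirely in $A$, then $F(G)=F(G/A)+f$ and $F(\widehat A)=2f+r\ell/2$. Both $\omega_s(G)-\omega_s(G/A)$ and $\frac12\omega_s(\widehat A)$ are thus equal to $\sum_{v\in A}s(B_v)-f-s(B_A)$.
\end{proof}

\subsection{Two obstructions}

A melonic graph has no loop. If it has more than two nodes, it also has a two-line cut. The following two graphs are therefore not melonic.

\paragraph{Melons with tadpoles.} Choose $h$ disjoint pairs of vertices of $B$, with $1\le h<q/2$, and join each pair by a loop. Suppose that this closes $c$ faces. Take two copies and join each free vertex to its copy. The result has $2c+r(q-2h)/2$ faces, so
\begin{equation}\label{eq:tadpole}
\omega_s=rh-2c.
\end{equation}

\paragraph{Necklaces.} Let $2\leq|S|\leq q-2$. Arrange four copies of $B$ in a cycle, and join consecutive copies vertex to vertex, alternately along $S$ and along its complement. Each edge of $B$ gives two faces, except that an edge leaving $S$ gives one. Hence
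\begin{equation}\label{eq:necklace}
\omega_s=\partial(S)-r.
\end{equation}

\section{Non-negativity of the degree}\label{sec:degree}

A connected loopless multigraph with at least two nodes is \emph{nonseparable} if it has no cut node. An \emph{$st$-order} is a linear order in which each node other than the first and the last has both an earlier and a later neighbor. Such nodes are called \emph{inner}. We use the following theorem of Lempel, Even and Cederbaum \cite{LEC}: if $a$ and $z$ are adjacent nodes of a nonseparable graph, there is an $st$-order that starts at $a$ and ends at $z$.

\begin{proposition}\label{prop:main}
Let $G$ be any Feynman graph.
\begin{enumerate}
\item[(a)] There are bubbles $B_v^*$ on $V(B_v)$ such that
\[
\omega_s(G)\geq-\sum_v\gamma(B_v,B_v^*).
\]
Moreover, $B_v^*$ is disconnected if $v$ is a cut node, or if $B_v$ is non-trivial and carries a loop. In particular, $\omega_{\rho_*}(G)\geq0$.
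\item[(b)] Suppose that the skeleton is nonseparable, and fix an $st$-order. Let $D_v\subset V(B_v)$ be the set of vertices whose lines lead to earlier nodes. Then
\[
\omega_s(G)\geq\frac12\sum_{v\ \mathrm{inner}}\big(\partial(D_v)-r\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Insert a trivial bubble in each loop. This does not change $\omega_s$, and a trivial bubble has $\gamma=0$. A non-trivial node that carried a loop becomes a cut node. We may thus assume that the skeleton is loopless and has $n\geq2$ nodes. Its blocks are nonseparable. Each block has even valence at each of its nodes, because the skeleton is an edge-disjoint union of cycles.

\medskip\noindent\emph{Step 1: ordering the blocks.} Choose a node $o$, and root at $o$ the incidence tree of nodes and blocks. Each block $\beta$ has a parent node $a_\beta$, and each node $v\neq o$ has a parent block $\beta(v)$. Give each block $\beta$ an $st$-order that starts at $a_\beta$. We call $v\ne o$ \emph{inner} or \emph{last} according to its position in $\beta(v)$.

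Let $C_\beta$ be the set of vertices of the node $a_\beta$ at which lines of $\beta$ end. For a node $v$, let $h_v$ be its number of child blocks, let $C_v$ be the union of their sets $C_\beta$, and put $R_v=V(B_v)\setminus C_v$. Thus $R_o$ is empty. For $v\neq o$ we split $R_v=D_v\sqcup U_v$, according to whether the line leads to an earlier or a later node of $\beta(v)$. Define
\[
m_v=\begin{cases}h_v&\text{if }v=o,\\ h_v+1&\text{if $v$ is last},\\ h_v+2&\text{if $v$ is inner}.\end{cases}
\]
Each block contributes one to $\sum_vh_v$ and has exactly one last node. Hence $\sum_v(m_v-2)=-2$, that is,
\begin{equation}\label{eq:m}
\sum_v(m_v-1)=n-2.
\end{equation}

\medskip\noindent\emph{Step 2: reducing each node.} A face of color $i$ that leaves $a_\beta$ through $C_\beta$ can return to $a_\beta$ only through $C_\beta$. These excursions define a perfect matching $\tau_{\beta,i}$ of $C_\beta$, and hence a bubble $\tau_\beta$.

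At the node $v$, superpose the edges of color $i$ of $B_v$ and the matchings $\tau_{\beta,i}$ of its child blocks. This gives some cycles, and some paths that match the points of $R_v$. Let $c_v$ be the number of cycles, summed over colors. The paths define a bubble $\widetilde B_v$ on $R_v$. Let $y_v$ be the number of its edges between $D_v$ and $U_v$. For the root, $\widetilde B_o$ is empty and $y_o=0$.

Let $B_v'$ be the disjoint union of $\widetilde B_v$ and the bubbles $\tau_\beta$ of the child blocks. Each edge of $\widetilde B_v$ closes one of the above paths into a cycle. By \eqref{eq:dist},
\begin{equation}\label{eq:e}
e_v:=d(B_v,B_v')=\frac r2|C_v|-c_v.
\end{equation}

\medskip\noindent\emph{Step 3: counting faces.} The nodes and blocks used by a face form a subtree of the incidence tree. Consider the element of this subtree that is closest to the root. The faces for which it is the node $v$ are the $c_v$ cycles of Step 2. Let $f_\beta$ count the faces for which it is the block $\beta$. Then
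\[
F(G)=\sum_vc_v+\sum_\beta f_\beta.
\]

Fix $\beta$. In each color, follow alternately the lines of $\beta$ and the edges of the bubbles $\widetilde B_v$ with $\beta(v)=\beta$. Altogether this produces $f_\beta$ closed strands, and $r|C_\beta|/2$ open strands with both ends on $a_\beta$. Call an edge of $\widetilde B_v$ a \emph{turn} if both its ends lie in $D_v$, or both lie in $U_v$.

There are no loops, so every strand makes a turn at the latest node it visits. A closed strand makes another one at the earliest node it visits. Each turn lies on only one strand, and therefore
\[
2f_\beta+\frac r2|C_\beta|\leq\sum_{v:\,\beta(v)=\beta}\Big(\frac r2|R_v|-y_v\Big).
\]
Summing over blocks and using \eqref{eq:e}, we find
\[
F(G)\leq\sum_v\Big(c_v+\frac r4|R_v|-\frac r4|C_v|-\frac{y_v}2\Big)=\sum_v\Big(\frac r4\,q(B_v)-e_v-\frac{y_v}2\Big).
\]
With \eqref{eq:degree} and \eqref{eq:m}, this becomes
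\begin{equation}\label{eq:local}
\omega_s(G)\geq\sum_v\theta_v,\qquad \theta_v=e_v+\frac{y_v}2-\frac r2(m_v-1).
\end{equation}

\medskip\noindent\emph{Step 4: the local terms.} We choose $B_v^*$ such that $\theta_v\geq-\gamma(B_v,B_v^*)$.
\begin{itemize}
\item If $v$ is the root or is last, then $y_v=0$ and $k(B_v')\geq m_v$. Take $B_v^*=B_v'$.
\item If $v$ is inner and $|D_v|$ is odd, then $\widetilde B_v$ has an edge of each color between $D_v$ and $U_v$. Thus $y_v\geq r$, while $k(B_v')\geq m_v-1$. Take again $B_v^*=B_v'$.
\item If $v$ is inner and $|D_v|$ is even, apply Lemma~\ref{lem:flips}(c) to $D_v$ in $B'_v$. Both $D_v$ and $U_v$ are non-empty, so this gives a bubble $B_v^*$ with $k(B_v^*)\geq m_v$ and $d(B_v,B_v^*)\leq e_v+y_v/2$.
\end{itemize}
A cut node belongs to at least two blocks, so its bubble $B_v^*$ is disconnected. This proves (a).

For (b), let $o$ be the first node of the given order. There is a single block, and $\theta_o=e_o\geq0$. Every other node has $\widetilde B_v=B_v$ and $e_v=0$. Hence $\theta_v=0$ at the last node, and $\theta_v=(\partial(D_v)-r)/2$ at the inner ones. The claim follows from \eqref{eq:local}.
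\end{proof}

\begin{proposition}\label{prop:optimal}
Every bubble $B$ is a node of a graph with $\omega_{\rho_*}=0$ whose other nodes are connected bubbles with at most $q(B)$ vertices.
\end{proposition}
\begin{proof}
Let $B'$ attain the maximum in \eqref{eq:excess}, and let $B_1,\dots,B_k$ be its components. Each $B_j$ has excess zero. Indeed, replace $B_j$ in $B'$ by a bubble that attains $x(B_j)$. By the triangle inequality, the resulting bubble $B''$ has $\gamma(B,B'')\geq x(B)+x(B_j)$.

Form the graph with nodes $B,B_1,\dots,B_k$ in which each vertex of $B$ is joined to its copy in $B'$. Its skeleton is connected, and by \eqref{eq:dist} it has $rq/2-d(B,B')$ faces. Its degree is
\[
r+\frac{r(q-2)}4+x(B)+\frac{r(q-2k)}4-\frac{rq}2+d(B,B')=x(B)-\gamma(B,B')=0.\qedhere
\]
\end{proof}

If $\rho\leq\rho_*$ and $\rho(B)<\rho_*(B)$, this graph has $\omega_\rho<0$. This is the optimality statement of Theorem~\ref{thm:scaling}.

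\section{Melonic dominance}\label{sec:melonic}

\begin{definition}
A bubble $B$ with $q\geq4$ is \emph{robust} if
\begin{enumerate}
\item[(R1)] $\gamma(B,B')<0$ for every disconnected bubble $B'$ on $V(B)$;
\item[(R2)] $\partial(S)>r$ whenever $2\leq|S|\leq q-2$.
\end{enumerate}
\end{definition}

Both conditions are finite, and (R1) implies $x(B)=0$. By \eqref{eq:necklace}, (R2) is necessary for a melonic limit. To exploit it we need a fact about skeletons.

\begin{lemma}\label{lem:split}
Let $\Gamma$ be a nonseparable multigraph with at least three nodes, in which every edge cut has at least four lines. Then there is a node $v$, and a partition of the other nodes into two connected sets, each joined to $v$ by at least two lines.
\end{lemma}
\begin{proof}
Take any node $v$, and suppose that it does not have this property. Give every other node a weight equal to the number of lines joining it to $v$. The total weight is at least four.

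Let $\mathcal T$ be a spanning tree of the connected graph $\Gamma-v$. Each edge of $\mathcal T$ has exactly one side of weight at most one. Orient the edge away from that side, and let $u$ be a sink of this orientation. Every component of $\mathcal T-u$ then has weight at most one.

Each component $K$ of $\Gamma-\{u,v\}$ is a union of components of $\mathcal T-u$. If $K$ had weight at least two, we could add these subtrees one at a time until we obtained a connected set of weight exactly two. Its complement in $\Gamma-v$ would be connected through $u$ and have weight at least two, contrary to our assumption. So $K$ has weight at most one. Since $u$ is not a cut node, the weight is exactly one.

Fix such a component $K$, and let $K'$ be the set of nodes outside $K\cup\{u\}$. It consists of $v$ and the other components, each of which is attached to $v$, so it is connected. Exactly one line joins $K$ to $K'$. Each of $K$ and $K'$ is thus joined to $u$ by at least three lines, and $u$ has the required property.
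\end{proof}

\begin{proposition}\label{prop:melonic}
Every family of robust bubbles has a melonic limit. For a finite family, \eqref{eq:SD} holds.
\end{proposition}
\begin{proof}
The scaling $s$ is admissible by Proposition~\ref{prop:main}(a), and melonic graphs have degree zero by Lemma~\ref{lem:sum}.

Conversely, let $\omega_s(G)=0$. We show by induction on the number of nodes that $G$ is melonic. By (R1) and Proposition~\ref{prop:main}(a), $G$ has neither a loop nor a cut node, so its skeleton is nonseparable. There are three cases.

If $G$ has a two-line cut, it is a connected sum of two smaller graphs. Their degrees are non-negative and add up to zero, so both are melonic.

If $G$ has two nodes $B_1$ and $B_2$, its lines identify their vertex sets. Then $\omega_s(G)=d(B_1,B_2)$ by \eqref{eq:dist}, and $G$ is an elementary melon.

Otherwise, Lemma~\ref{lem:split} provides a node $v$ and connected sets $A$, $A'$. The doubles of $A$ and $A'$ are built from robust bubbles, so their degrees are non-negative. The graph $G'=(G/A)/A'$ has three nodes and no loop. Its nodes are pairwise adjacent, because $v$ is not a cut node of $G$. Let $S$ be the set of vertices of $B_v$ joined to $A$, so that $2\leq|S|\leq q(B_v)-2$. Apply Lemma~\ref{lem:double} twice, and then Proposition~\ref{prop:main}(b) with the order $A,v,A'$. By (R2),
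\[
\omega_s(G)\geq\omega_s(G')\geq\tfrac12\big(\partial(S)-r\big)>0.
\]
This case therefore does not occur.

Equation \eqref{eq:SD} is now the usual melonic recursion. A melonic two-point graph is a chain of elementary melons, each opened along one line and dressed on its $q-1$ other lines. For the bubble $B$ there are $q$ choices of the incoming vertex, and $|\Aut B|$ ways to attach the second copy. The self-energy is thus
\[
\Sigma=\sum_B\frac{q(B)\,\lambda_B^2}{|\Aut B|}\,X^{q(B)-1},
\]
and $X=1+\Sigma X$.
\end{proof}

\begin{proposition}\label{prop:dense}
A bubble without multiple edges and with $4\leq q<2r$ is robust.
\end{proposition}
\begin{proof}
Since $q$ is even, $q/2\leq r-1$. For $2\leq|S|\leq q/2$, the absence of multiple edges gives
\[
\partial(S)\geq|S|\,(r+1-|S|)\geq2(r-1)>r.
\]
By taking complements, $\partial(S)\ge2(r-1)$ for all $2\leq|S|\leq q-2$. This proves (R2).

Let $B'$ have $k\geq2$ components. They have even sizes, so $k\leq q/2<r$, and Lemma~\ref{lem:flips}(a) gives $d(B,B')\geq k(r-1)/2$. Hence $\gamma(B,B')\leq(k-r)/2<0$.
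\end{proof}

The bound on $q$ is sharp for odd $r$. Delete one vertex from each of two complete bubbles, and join the loose edges color by color. The result has $2r$ vertices and no multiple edge, and it violates (R2).

\section{Random interactions}\label{sec:random}

From now on $B$ is the random bubble of Theorem~\ref{thm:random}. We write \emph{whp} for ``with probability tending to one as $q\to\infty$'', and $e(S)$ for the number of edges of $B$ inside $S$.

\subsection{Properties of a random bubble}

We use three known properties of this model.
\begin{enumerate}
\item[(P1)] There is $\eta=\eta(r)>0$ such that, whp, $\partial(S)\geq\eta|S|$ for all $|S|\leq q/2$. Indeed, Friedman's theorem \cite{Friedman} states that the second adjacency eigenvalue $\mu_2$ of a union of $r\geq3$ random perfect matchings is whp at most $2\sqrt{r-1}+\varepsilon$, for any fixed $\varepsilon>0$. One always has $\partial(S)\geq(r-\mu_2)|S|/2$ for $|S|\le q/2$.
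\item[(P2)] For fixed $M$, whp $e(S)\leq|S|$ for all $|S|\leq M$. The expected number of exceptions is $O(1/q)$.
\item[(P3)] The numbers of cycles of lengths $\ell=2,3,4$ converge jointly to independent Poisson variables with means $\big((r-1)^\ell+(-1)^\ell(r-1)\big)/(2\ell)$. This is the standard short cycle count (see e.g.\ \cite{Janson}). The numerator is the number of proper edge colorings of a cycle.
\end{enumerate}

We also need to know that $B$ has few small invariant sets. A \emph{$K$-system} consists of $n$ disjoint subsets of $V(B)$, called \emph{atoms}, each of size at least two, together with families $\mathcal C_1,\dots,\mathcal C_r$. The members of $\mathcal C_i$ are pairwise disjoint non-empty unions of atoms. Each of them is $\alpha_i$-invariant and has at most $K$ vertices.

\begin{lemma}\label{lem:count}
For every $K$ and $\varepsilon>0$ there is $M$, independent of $q$, such that with probability at least $1-\varepsilon$ every $K$-system satisfies $\sum_i|\mathcal C_i|\leq\frac98n+M$.
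\end{lemma}
\begin{proof}
See Appendix~\ref{app:count}.
\end{proof}

\subsection{Excess and robustness}

\begin{proposition}\label{prop:random}
The following hold whp. If $r\geq4$, then $x(B)=0$. If $r=3$, then $x(B)\leq D/2$. If the girth of $B$ is at least $g_r$, then $B$ is robust.
\end{proposition}
\begin{proof}
Fix $\varepsilon>0$ and an integer $K\geq8r^2/\eta$, and take $M$ from Lemma~\ref{lem:count}. We work on the event where that lemma and (P1) hold, and where (P2) holds for sets of size at most $\max(16rM,r)/\eta$. Its probability is at least $1-\varepsilon-o(1)$. As $\varepsilon$ is arbitrary, it suffices to prove the claims on this event.

Let $B'$ be disconnected, with $\gamma(B,B')\geq0$. Denote its components by $P_0,\dots,P_k$, where $P_0$ is a largest one. Put $U=P_1\cup\dots\cup P_k$ and $d=d(B,B')$, so that $d\leq rk/2$.

\medskip\noindent\emph{Step 1: the size of $U$ is bounded.} By (P1) and Lemma~\ref{lem:flips}(a),
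\begin{equation}\label{eq:U}
\eta|U|\leq\sum_{j\geq1}\partial(P_j)\leq4d\leq2rk.
\end{equation}
Let $\kappa$ be the number of classes of the partitions $\mathcal Q_1,\dots,\mathcal Q_r$ that do not contain $P_0$, counted separately for each color. By Lemma~\ref{lem:flips}(b),
\begin{equation}\label{eq:kappa}
\kappa\geq rk-d\geq\frac{rk}2\geq\frac{3k}2.
\end{equation}
By \eqref{eq:U}, at most $r|U|/K\leq k/4$ of these classes have more than $K$ vertices. The others form a $K$-system with atoms $P_1,\dots,P_k$. Hence $\frac54k\leq\frac98k+M$. It follows that $k\leq8M$ and $|U|\leq16rM/\eta$, so (P2) applies to every subset of $U$.

\medskip\noindent\emph{Step 2: local count.} The number of edges of $B$ that join different components of $B'$ is $r|U|-e(U)-\sum_{j\geq1}e(P_j)$. It is at most $2d$, and $e(U)\leq|U|$. Therefore
\begin{equation}\label{eq:w}
-2\gamma(B,B')=2d-rk\geq\sum_{j\geq1}w(P_j),\qquad w(P)=(r-1)|P|-e(P)-r.
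\end{equation}
If $|P|\geq4$, then $w(P)\geq4(r-2)-r>0$. If $|P|=2$, then $w(P)=r-2-e(P)$, with $e(P)\leq2$.

For $r\geq4$ all the $w(P_j)$ are non-negative, so $x(B)=0$. For $r=3$, a term is negative only if $P_j$ spans a double edge, and it then equals $-1$. Thus $x(B)\leq D/2$.

\medskip\noindent\emph{Step 3: condition (R1).} Assume from now on that the girth is at least $g_r$. For $r\geq4$ every $w(P_j)$ is then positive, which contradicts $\gamma(B,B')\geq0$.

For $r=3$, \eqref{eq:w} forces each $P_j$, $j\geq1$, to be a pair joined by exactly one edge of $B$. Each such pair is a class of $\mathcal Q_i$ for exactly one color $i$, which accounts for $k$ classes. Any other class counted by $\kappa$ consists of $m\geq2$ pairs. The edges of these pairs alternate with edges of color $i$ along a cycle of length $2m$, so $m\geq3$ by the girth assumption. Different classes give different cycles, and these are vertex-disjoint by (P2). Hence $\kappa\leq k+k/3$, which contradicts \eqref{eq:kappa}.

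\medskip\noindent\emph{Step 4: condition (R2).} Suppose that $2\leq|S|\leq q/2$ and $\partial(S)\leq r$. By (P1), $|S|\leq r/\eta$. By (P2), $\partial(S)=r|S|-2e(S)\geq(r-2)|S|$. This exceeds $r$ unless $r=4$ and $|S|=2$, or $r=3$ and $|S|\leq3$. In these cases the girth assumption gives $e(S)\leq|S|-1$, so $\partial(S)\geq2r-2>r$. This is again a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:random}}

The exponent $s(B)+x(B)$ is admissible by Theorem~\ref{thm:scaling}, and no exponent below $s(B)$ is. For $r\geq4$, the first claim thus follows from Proposition~\ref{prop:random}.

For $r=3$, whp the double edges are disjoint and $D<q/2$. If $D\geq1$, put a loop on each of them. Each loop closes two faces, so \eqref{eq:tadpole} gives a graph with two nodes and $\omega_s\leq3D-4D=-D$. Every admissible exponent is therefore at least $s(B)+D/2$. Since $x(B)\leq D/2$ whp, the least one is $s(B)+x(B)=s(B)+D/2$.

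We turn to the second claim. Outside an event of vanishing probability, girth at least $g_r$ implies a melonic limit, by Propositions~\ref{prop:random} and \ref{prop:melonic}. If the girth is smaller, there is a non-melonic graph with $\omega_s\leq0$:
\begin{itemize}
\item For a double edge and $r\leq4$, use \eqref{eq:tadpole} with $h=1$ and $c\geq2$.
\item For a triangle and $r=3$, use \eqref{eq:necklace} with $\partial(S)\leq3$.
\item For a cycle of length four and $r=3$, two opposite edges have the same color. Put loops parallel to the other two edges, and use \eqref{eq:tadpole} with $h=2$ and $c\geq3$.
\end{itemize}

Finally, the means in (P3) are $3/2$, $1$ and $9/4$ for $r=3$, and they add up to $19/4$. For $r=4$, the limiting mean number of double edges is $3$. This gives the stated probabilities. \qed

\section{Comments and outlook}

Melonic dominance does not rely on completeness, on symmetry, or on the MST property. It holds as soon as the interaction graph is sufficiently hard to disconnect, and in rank at least $5$ this is the typical situation. Our bounds involve only the index structure. They therefore apply unchanged to fields on a space-time of any dimension and to fermions, although signs may then cancel some leading terms.

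Two problems remain open. First, Theorem~\ref{thm:scaling} is optimal for the model that contains all interactions. A bubble taken alone might allow an exponent between $s(B)$ and $\rho_*(B)$, because the partners used in Proposition~\ref{prop:optimal} are then unavailable. We have excluded this when $x(B)=0$ and for almost every bubble, but not for all bubbles. Second, we have identified the graphs of degree zero only for robust interactions. Describing them for $\rho_*$ in general amounts to understanding the equality cases of \eqref{eq:local}.

\appendix

\section{Proof of Lemma~\ref{lem:count}}\label{app:count}

Write $\kappa=\sum_i|\mathcal C_i|$, and suppose that some $K$-system has $\kappa-\frac98n>M$. If an atom lies in a member of $\mathcal C_i$ for at most one color $i$, delete the atom, together with that member if there is one. This does not decrease $\kappa-\frac98n$. Repeating the operation, we reach a system with $\kappa>\frac98n+M$ in which each atom $P$ is covered in $b_P\geq2$ colors. In particular its atoms have at most $K$ vertices. Since $\kappa\leq rn$, it has $n\geq M/r$.

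We bound the expected number of such reduced systems with $n$ atoms. Below, $C$ denotes constants that depend only on $r$ and $K$. Label the atoms, so that each system is counted $n!$ times.

First choose the sizes of the atoms. For each color, also choose which atoms are covered, and which of these have the least label in their member of $\mathcal C_i$. There are at most $C^n$ choices. They determine the total size $u\leq Kn$ of the atoms, the number $n_i$ and total size $u_i$ of the atoms covered in color $i$, and the number $\kappa_i=|\mathcal C_i|$.

The remaining choices are bounded as follows.
\begin{itemize}
\item The vertices of the atoms can be chosen in at most $q^u$ ways.
\item The family $\mathcal C_i$ can be completed in at most $n^{n_i-\kappa_i}$ ways.
\item The edges of color $i$ inside its members can be chosen in at most $K^{u_i}$ ways.
\end{itemize}
A uniform perfect matching contains $j$ prescribed disjoint edges with probability
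\[
\prod_{a=1}^{j}\frac1{q-2a+1}\leq\prod_{a=1}^{j}\frac1{q/2-a+1}\leq\Big(\frac{2e}q\Big)^{j}.
\]
We apply this with $j=u_i/2$ in each color. For fixed initial choices, the expected number of labeled systems is then at most
\[
C^n\,q^{\,u-\frac12\sum_iu_i}\;n^{\sum_in_i-\kappa}.
\]

Put $t=\sum_P(b_P-2)\geq0$. Then $\sum_in_i=2n+t$. As every atom has at least two vertices,
\[
u-\frac12\sum_iu_i=-\frac12\sum_P|P|\,(b_P-2)\leq-t.
\]
Using $n\leq q$, $\kappa\geq\frac98n$ and $n!\geq(n/e)^n$, the expected number of reduced systems with $n$ atoms is at most
\[
\frac{C^n}{n!}\Big(\frac nq\Big)^{t}n^{2n-\kappa}\leq(Ce)^n\,n^{-n/8}.
\]
The right-hand side is summable in $n$ and independent of $q$. Its sum over $n\geq M/r$ is less than $\varepsilon$ when $M$ is large enough, and Markov's inequality concludes the proof. \qed

\begin{thebibliography}{99}

\bibitem{Gurau} R.~Gurau, \emph{The complete $1/N$ expansion of colored tensor models in arbitrary dimension}, Ann. Henri Poincar\'e \textbf{13} (2012) 399, arXiv:1102.5759.

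\bibitem{BGRR} V.~Bonzom, R.~Gurau, A.~Riello and V.~Rivasseau, \emph{Critical behavior of colored tensor models in the large $N$ limit}, Nucl. Phys. B \textbf{853} (2011) 174, arXiv:1105.3122.

\bibitem{BGR} V.~Bonzom, R.~Gurau and V.~Rivasseau, \emph{Random tensor models in the large $N$ limit: Uncoloring the colored tensor models}, Phys. Rev. D \textbf{85} (2012) 084037, arXiv:1202.3637.

\bibitem{CT} S.~Carrozza and A.~Tanasa, \emph{$O(N)$ random tensor models}, Lett. Math. Phys. \textbf{106} (2016) 1531, arXiv:1512.06718.

\bibitem{Witten} E.~Witten, \emph{An SYK-like model without disorder}, J. Phys. A \textbf{52} (2019) 474002, arXiv:1610.09758.

\bibitem{KT} I.~R.~Klebanov and G.~Tarnopolsky, \emph{Uncolored random tensors, melon diagrams, and the SYK models}, Phys. Rev. D \textbf{95} (2017) 046004, arXiv:1611.08915.

\bibitem{Bonzom16} V.~Bonzom, \emph{Large $N$ limits in tensor models: Towards more universality classes of colored triangulations in dimension $d\geq2$}, arXiv:1603.03570.

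\bibitem{Bonzom19} V.~Bonzom, \emph{Tensor models with generalized melonic interactions}, arXiv:1905.01903.

\bibitem{FRV} F.~Ferrari, V.~Rivasseau and G.~Valette, \emph{A new large $N$ expansion for general matrix-tensor models}, Commun. Math. Phys. \textbf{370} (2019) 403, arXiv:1709.07366.

\bibitem{KPP} I.~R.~Klebanov, P.~N.~Pallegar and F.~K.~Popov, \emph{Majorana fermion quantum mechanics for higher rank tensors}, arXiv:1905.06264.

\bibitem{PS} S.~Prakash and R.~Sinha, \emph{Melonic dominance in subchromatic sextic tensor models}, Phys. Rev. D \textbf{101} (2020) 126001, arXiv:1908.07178.

\bibitem{BKMT} G.~Bardy, T.~Krajewski, T.~Muller and A.~Tanasa, \emph{Large-$N$ limit of $O(N)^3$-invariant general sextic tensor model}, arXiv:2510.19646.

\bibitem{BCGK} D.~Benedetti, S.~Carrozza, R.~Gurau and M.~Kolanowski, \emph{The $1/N$ expansion of the symmetric traceless and the antisymmetric tensor models in rank three}, Commun. Math. Phys. \textbf{371} (2019) 55, arXiv:1712.00249.

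\bibitem{CH} S.~Carrozza and S.~Harribey, \emph{Melonic large $N$ limit of $5$-index irreducible random tensors}, arXiv:2104.03665.

\bibitem{GJJT} S.~S.~Gubser, C.~Jepsen, Z.~Ji and B.~Trundy, \emph{Higher melonic theories}, arXiv:1806.04800.

\bibitem{LEC} A.~Lempel, S.~Even and I.~Cederbaum, \emph{An algorithm for planarity testing of graphs}, in Theory of Graphs (Rome, 1966), Gordon and Breach (1967) 215.

\bibitem{MS} J.~A.~Mingo and R.~Speicher, \emph{Sharp bounds for sums associated to graphs of matrices}, J. Funct. Anal. \textbf{262} (2012) 2272.

\bibitem{GJS} R.~Gurau, F.~Joos and B.~Sudakov, \emph{The large $N$ factorization does not hold for random multi-trace observables in random tensors}, Lett. Math. Phys. \textbf{115} (2025) 93, arXiv:2506.15362.

\bibitem{Friedman} J.~Friedman, \emph{A proof of Alon's second eigenvalue conjecture and related problems}, Mem. Amer. Math. Soc. \textbf{195} (2008), no.~910.

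\bibitem{Janson} S.~Janson, \emph{Random regular graphs: asymptotic distributions and contiguity}, Combin. Probab. Comput. \textbf{4} (1995) 369.

\end{thebibliography}

\end{document}
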